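\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A Short Proof of the Ito--Nakamura Theorem on Schr\"odinger
Equations with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Schr\"odinger operator on $\R^n$ with variable coefficients which is a
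nontrapping, short-range perturbation of $H_0=-\frac12\triangle$. Ito and Nakamura proved
that $e^{itH_0}e^{-itH}$ and the wave operators are Fourier integral operators. We derive
their three theorems from one estimate. The test operators in the definition of a Lagrangian
distribution are carried back along the classical flow to time zero, where the kernel is
$\delta(y-x)$, and the errors are controlled by induction on the number of test operators.
The proof needs no Beals-type characterization, no Egorov theorem to all orders and no parametrix.
\end{abstract}

\section{Introduction}

This note concerns the Schr\"odinger equation $i\pa_t\psi=H\psi$ on $\R^n$, $n\geq1$, where
\[
H=-\frac12\sum_{j,k=1}^n\frac{\pa}{\pa x_j}a_{jk}(x)\frac{\pa}{\pa x_k}+V(x),
\]
and the coefficients $a_{jk}=a_{kj}$ and $V$ are smooth and real.

\begin{ass}\label{assA}
For some $\mu>1$ and all multi-indices $\alpha$,
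\[
|\pa^\alpha(a_{jk}(x)-\delta_{jk})|\leq C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad
|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{2-\mu-|\alpha|}.
\]
\end{ass}

As in \cite{IN2}, $H$ also stands for the self-adjoint closure of this operator from
$C_0^\infty(\R^n)$. We compare its evolution with that of $H_0=-\frac12\triangle$ through
\[
W(t)=e^{itH_0}e^{-itH}.
\]
On the classical side, put
\[
k(x,\xi)=\frac12\sum_{j,l}a_{jl}(x)\xi_j\xi_l,\qquad p=k+V,\qquad p_0=\frac12|\xi|^2,
\]
and let $\Omega=\{(x,\xi)\in T^*\R^n\mid\xi\neq0\}$. The Hamilton vector field of $f$ is
$H_f=\{f,\cdot\}=\pa_\xi f\cdot\pa_x-\pa_xf\cdot\pa_\xi$.

\begin{defn}
The \emph{global nontrapping condition} holds if $|x(t)|\to\infty$ as $t\to\pm\infty$ along every
integral curve $(x(t),\xi(t))$ of $H_k$ in $\Omega$.
\end{defn}

This condition forces $(a_{jk})$ to be uniformly positive definite, since $\Omega\cap\{k\leq0\}$
is invariant under the flow and lies over a bounded set. The classical counterparts of $W(t)$ are
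\[
w(t)=\exp(-tH_{p_0})\circ\exp(tH_p),\qquad
w_\pm=\lim_{t\to\pm\infty}\exp(-tH_{p_0})\circ\exp(tH_k).
\]
The limits $w_\pm$ are homogeneous canonical diffeomorphisms of $\Omega$ (Lemma~\ref{lem:flow}).
The three theorems below are due to Ito and Nakamura \cite{IN2}. The definition of a Fourier
integral operator (FIO) is recalled in Section~2.

\begin{thm}\label{thm1}
Let Assumption~\ref{assA} hold with $\mu=2$, together with the global nontrapping condition.
For $\pm t>0$, the operator $W(t)$ is an FIO of order $0$ associated to $w_\pm$.
\end{thm}

When the decay is slower, $w_\pm$ has to be replaced by $w(t)$.

\begin{thm}\label{thm2}
Let Assumption~\ref{assA} hold with $1<\mu\leq2$, together with the global nontrapping condition.
For $t\neq0$, the map $w(t)$ is asymptotically homogeneous, and $W(t)$ is an FIO of order $0$
associated to it.
\end{thm}

The last theorem requires a decaying potential.

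\begin{ass}\label{assB}
Assumption~\ref{assA} holds, and $|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{-\mu-|\alpha|}$ for all $\alpha$.
\end{ass}

The wave operators $W_\pm=\slim_{t\to\pm\infty}W(t)^*$ then exist, by Cook's method.

\begin{thm}\label{thm3}
Under Assumption~\ref{assB} and the global nontrapping condition, $W_\pm$ is an FIO of order $0$
associated to $w_\pm^{-1}$.
\end{thm}

\begin{rem}
Complex conjugation of kernels turns $W(t)$ into $W(-t)$ and $W_+$ into $W_-$. Conjugation by
$(x,\xi)\mapsto(x,-\xi)$ does the same to $w(t)$ and $w_+$. We therefore treat only $t>0$ and
the sign $+$.
\end{rem}

The proof in \cite{IN2} has two parts. One is an Egorov theorem modulo smoothing operators,
obtained by solving a sequence of transport equations and summing the solutions asymptotically.
The other is a Beals-type characterization of FIOs, which rests on a division lemma for symbols.
Both are modified when $\mu<2$, and the first is done once more, uniformly in time, for the wave operators.

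Here we check the definition of an FIO directly. At frequency $h^{-1}$ it asks that each test
operator whose symbol vanishes on the Lagrangian gain a factor $h$ when applied to the kernel.
At time zero this is Taylor's formula. If a test symbol is moved along the classical flow, the
operator solves the Heisenberg equation up to an error whose time integral is $O(h)$. An error
term thus loses one test operator and gains one factor $h$, and an induction closes the argument.
Section~2 restates the definition at frequency $h^{-1}$, and Section~3 carries out the induction.
The theorems follow in a few lines each, in Sections~4 and~5. Appendix~A contains the one lemma
on the classical flow that we need. No result of \cite{IN2} is used.

\medskip

For the flat metric, the fundamental solution was constructed as an oscillatory integral by
Fujiwara \cite{Fu}. The microlocal study of variable coefficients goes back to Craig, Kappeler
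and Strauss \cite{CKS}. Hassell and Wunsch \cite{HW} built a parametrix for scattering metrics,
under stronger conditions at infinity than those above. Nakamura \cite{Na} and Ito and Nakamura
\cite{IN1} determined the wave front sets of solutions by Egorov-type theorems, and this led to
\cite{IN2}. Among later works, \cite{IN3} applies the Egorov--Beals scheme to scattering matrices,
Kato, Ogawa and Yoneyama \cite{KOY} treat wave front sets by wave packets, and Hassell and Jia
\cite{HJ} develop an FIO calculus for the scattering map of a perturbation compactly supported in
spacetime. We know of no proof of Theorems~\ref{thm1}--\ref{thm3} other than the original one.

The ingredients of our proof have earlier sources. The semiclassical treatment of $W(t)$ as an
evolution whose generator is integrable in time is Nakamura's \cite{Na}. An expanding cutoff like
the one in Lemma~\ref{lem:gen}, and the use of scaling for the classical estimates, appear in
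\cite{IN3}. The semiclassical form of the H\"ormander--Melrose definition of Lagrangian
distributions was studied by Alexandrova \cite{Al}, and Wunsch \cite[Theorem~A]{Wu} showed by a
normal form that this regularity propagates for bounded times. Induction on products of test
operators is familiar from the module regularity of Hassell, Melrose and Vasy \cite{HMV}.
Our contribution is to run such an induction on the kernel of $W(t)$, uniformly in the rescaled
time, so that it replaces both parts of the original proof.

\medskip

We close with notation and the facts taken from the pseudodifferential calculus
(see \cite[Chapter~4]{Zw} and \cite[Chapter~18]{Ho}). For $0<h\leq1$, $\Op(a)=a(x,hD_x)$ is the left
quantization and $a^W=a^W(x,hD_x)$ is the Weyl quantization. The class $S(m)$ is defined by the
bounds $|\pa^\alpha a|\leq C_\alpha m$. Our weights $m$ are products of powers of $\jap{\cdot}$ in
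some of the phase space variables. We write $S^l_{1,0}$ and $S^l_{cl}$ for the usual and the
classical symbols of order $l$, with estimates uniform in $x$. For operators, $O(\cdot)$ refers
to the operator norm on $L^2$.
\begin{itemize}
\item[(P1)] For fixed $h$, a bounded subset of $S(m)$ gives an equicontinuous family of operators on
$\Sch$. A bounded subset of $S(1)$ gives operators bounded on $L^2$, uniformly in $h$.
\item[(P2)] If $a\in S(m_1)$ and $b\in S(m_2)$, then $\Op(a)\Op(b)$ has the symbol
\[
\sum_{|\alpha|<N}\frac{(h/i)^{|\alpha|}}{\alpha!}\,\pa_\xi^\alpha a\,\pa_x^\alpha b+O(h^N)
\quad\text{in }S(m_1m_2).
\]
For $h=1$ the same expansion holds in the classes $\jap{x}^{l'}S^l_{1,0}$, with a remainder whose
order in $\xi$ is lower by $N$. The estimates are uniform on bounded sets of symbols.
\item[(P3)] If $a\in S(m)$, then $a^W=\Op(a')$ with $a'=a+O(h)$ in $S(m)$. If $a$ is real, $a^W$ is
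symmetric on $\Sch$. The Weyl symbol of $e^{ihsH_0}a^We^{-ihsH_0}$ is exactly $a(x+s\xi,\xi)$.
\end{itemize}

\section{Fourier integral operators at a fixed frequency}

Kernels are distributions in $X=(y,x)\in\R^{2n}$, with dual variable $\Xi=(\eta,\xi)$. Points of
$T^*\R^{2n}$ are written $(X,\Xi)$ or $(y,\eta;x,\xi)$. For a canonical transform $\Phi$, let
\[
\Lambda_\Phi=\{(\Phi(x,\xi);x,-\xi)\mid(x,\xi)\in\Omega\},\qquad
\Phi_h=M_h\circ\Phi\circ M_h^{-1},
\]
where $M_h(x,\xi)=(x,h\xi)$. A canonical diffeomorphism $\Phi$ of $\Omega$ is \emph{homogeneous} if
$\Phi_h=\Phi$ for all $h$. A canonical diffeomorphism $\Phi$ of $T^*\R^n$ is \emph{asymptotically
homogeneous} if there are a homogeneous $\Phi_0$ and $\varepsilon>0$ with
$\Phi_h-\Phi_0=O(h^\varepsilon)$ in $C^\infty(K)$ for each compact $K\subset\Omega$. Equivalently, the
two components of $\Phi-\Phi_0$ obey the estimates of $S^{-\varepsilon}_{1,0}$ and
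$S^{1-\varepsilon}_{1,0}$ for large $\xi$, locally uniformly in $x$, as in \cite[Appendix~A]{IN2}.

The next definition is the one used in \cite{IN2}. For homogeneous $\Phi$ it is that of
\cite[Section~25.1]{Ho}.

\begin{defn}\label{def:FIO}
An operator with kernel $u\in\Sch'(\R^{2n})$ is an \emph{FIO of order $0$ associated to $\Phi$} if
\[
v=f_1(X,D_X)\cdots f_N(X,D_X)u\in B^{-n/2,\infty}_{2,loc}(\R^{2n})
\]
for all $N\geq0$ and all test symbols $f_1,\dots,f_N$. For homogeneous $\Phi$, a test symbol is an
element of $S^1_{cl}$ whose principal symbol vanishes on $\Lambda_\Phi$. For asymptotically
homogeneous $\Phi$, it is an element of $S^1_{1,0}$ which vanishes on $\Lambda_\Phi$. The Besov
condition means that, for each $\varphi\in C_0^\infty(\R^{2n})$, the $L^2$ norm of
$\widehat{\varphi v}$ over $\{1\leq h|\Xi|\leq2\}$ is $O(h^{-n/2})$ as $h\to0$.
\end{defn}

From now on $h$ is small. Symbols and maps may depend on $h$ and on further parameters, and
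\emph{all bounds and compact sets are uniform in all parameters}.

\begin{defn}
A symbol $q$ on $T^*\R^{2n}$ is \emph{admissible} if
\[
q=q^\infty(x,\xi)+q^c(y,\eta;x,\xi),
\]
where both terms are bounded in $S(1)$, and $q^c$ vanishes for $(y,\eta)$ outside a compact subset of
$\Omega$. It is \emph{characteristic} for a map $\kappa$ if the function
\[
q|_\kappa(x,\xi)=q(\kappa(x,\xi);x,-\xi)
\]
and each of its derivatives are $O(h)$, uniformly on $\Omega$.
\end{defn}

For $\chi\in C_0^\infty(\R^n)$ we write $\Pi=\chi(x)\chi(hD_x)$. This operator does not act on the
variable $y$.

\begin{lem}\label{lem:test}
Let $\Phi$ be homogeneous or asymptotically homogeneous, and let $u\in\Sch'(\R^{2n})$. Assume that
\begin{equation}\label{eq:test}
\norm{\Op(q_1)\cdots\Op(q_N)\Pi u}_{L^2}=O(h^{N-n/2})
\end{equation}
for all $\chi$, all $N\geq0$ and all admissible $q_1,\dots,q_N$ characteristic for $\Phi_h$. Then $u$ is the
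kernel of an FIO of order $0$ associated to $\Phi$.
\end{lem}

\begin{proof}
Let $f_j$, $v$ and $\varphi$ be as in Definition~\ref{def:FIO}, and let $\Xi_0=(\eta_0,\xi_0)\neq0$.
Since $\{1\leq|\Xi|\leq2\}$ is compact, it is enough to show $\norm{Av}=O(h^{-n/2})$, where
$A=\psi(hD_X)\varphi(X)$, for some $\psi\in C_0^\infty(\R^{2n}\setminus0)$ equal to $1$ near $\Xi_0$.

Let $\Gamma=\supp\varphi\times\supp\psi$. Take $\theta\in C_0^\infty(T^*\R^{2n}\setminus0)$,
$g\in S(1)$ and $\chi$ such that $\theta$, $g$ and $\chi(x)\chi(\xi)$ equal $1$ near $\Gamma$.
The symbols
\[
q_j(X,\Xi)=h\,\theta(X,\Xi)f_j(X,\Xi/h)
\]
are bounded in $C_0^\infty$, and pseudolocality gives
\begin{equation}\label{eq:loc}
Av=h^{-N}A\Op(q_1)\cdots\Op(q_N)\Op(g)^N\Pi u+O(h^\infty)\quad\text{in }L^2.
\end{equation}
To see this, first replace each $f_j$ by $\theta(X,h\Xi)f_j$, which is bounded in $S^1_{1,0}$. No term
in the expansion of $Af_1(X,D_X)\cdots f_N(X,D_X)$ changes. As $h^{-l}\psi(h\Xi)$ is bounded in
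$S^l_{1,0}$ for every $l$ and $\varphi$ has compact support, the symbol of the product changes by
$O(h^\infty)$ in $\Sch$. Next insert $\Op(g)^N\Pi$. No term in the semiclassical expansion changes, so
this error is also $O(h^\infty)$ in $\Sch$. Both errors send $u\in\Sch'$ to $O(h^\infty)$ in $L^2$.

Suppose $\eta_0\neq0$. Take $g=1$, and take $\psi$ and $\theta$ supported in $\{\eta\neq0\}$, so that
$q_j$ is admissible. In the asymptotically homogeneous case $q_j|_{\Phi_h}=0$. In the homogeneous
case $q_j=\theta f_j^0+O(h)$ in $C_0^\infty$, where the principal symbol $f_j^0$ vanishes on
$\Lambda_\Phi$. In both cases $q_j$ is characteristic for $\Phi_h$, and \eqref{eq:test} and
\eqref{eq:loc} give the claim.

Suppose $\eta_0=0$, so that $\xi_0\neq0$. Choose $g_1\in C_0^\infty(\Omega)$ equal to $1$ near
$\{(x,-\xi_0)\mid(y,x)\in\supp\varphi\}$. Then choose $g_2\in C_0^\infty(\Omega)$ equal to $1$ on
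$\Phi_h(\supp g_1)$ for all small $h$. The symbol
\[
g=(1-g_2(y,\eta))\,g_1(x,-\xi)
\]
is admissible, $g|_{\Phi_h}=0$, and $g=1$ near $\Gamma$ if $\supp\psi$ is small enough. By
\eqref{eq:test}, $\norm{\Op(g)^N\Pi u}=O(h^{N-n/2})$. The claim follows from \eqref{eq:loc}, because
$A$ and $\Op(q_j)$ are uniformly bounded.
\end{proof}

\section{Propagation of Lagrangian regularity}

We assume the global nontrapping condition and treat two cases together.
\begin{itemize}
\item[(A)] Assumption~\ref{assA} holds with $1<\mu\leq2$, $t>0$ is fixed, and $I_h=[0,t/h]$.
\item[(B)] Assumption~\ref{assB} holds, and $I_h=[0,\infty)$.
\end{itemize}
For $s\in I_h$ put
\[
U_s=W(hs),\qquad \kappa_s=\kappa_s^h=\exp(-sH_{p_0})\circ\exp(sH_{k+h^2V}).
\]
Rescaling Hamilton's equations shows that
\begin{equation}\label{eq:scale}
\kappa_s=M_h\circ w(hs)\circ M_h^{-1}.
\end{equation}
We let $U_s$ act on $L^2(\R^{2n})$ in the variable $y$. Let $u_s$ be the result of applying $\Pi$ to the
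kernel of $U_s$. Then
\begin{equation}\label{eq:u0}
u_s=U_su_0,\qquad u_0=\Pi\,\delta(y-x)=h^{-n}F\Bigl(\frac{y-x}{h},x\Bigr),
\end{equation}
where $F(z,x)=(2\pi)^{-n}\chi(x)\int e^{-iz\cdot\xi}\chi(\xi)\,d\xi$ belongs to $\Sch(\R^{2n})$. In
particular $\norm{u_s}=h^{-n/2}\norm{F}$. The main estimate is the following.

\begin{thm}\label{thm:main}
Let $s\in I_h$, and let $q_1,\dots,q_M$ be admissible symbols, at least $N$ of which are characteristic
for $\kappa_s$. Then, uniformly in $s$,
\[
\norm{\Op(q_1)\cdots\Op(q_M)u_s}_{L^2}=O(h^{N-n/2}).
\]
\end{thm}

We begin with the generators of $\kappa_s$ and $U_s$. Let $b=k-p_0+h^2V$ and
\[
\ell_s(y,\eta)=b(y+s\eta,\eta),\qquad L_s=e^{ihsH_0}\,h^2(H-H_0)\,e^{-ihsH_0}.
\]
Differentiation gives $\pa_s\kappa_s=H_{\ell_s}\circ\kappa_s$, and $\pa_sU_s^{-1}=\frac ihU_s^{-1}L_s$
on $\Sch$. By assumption,
\begin{equation}\label{eq:b}
|\pa_x^\alpha\pa_\xi^\beta b(x,\xi)|\leq C_{\alpha\beta}\jap{x}^{-\mu-|\alpha|}
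\bigl(\jap{\xi}^2+h^2\jap{x}^2\bigr).
\end{equation}
In case (B) the term $h^2\jap{x}^2$ is absent, and in case (A) we have
$h\jap{y+s\eta}\leq(1+t)\jap{(y,\eta)}$. Hence, for each $\varepsilon>0$, the chain rule yields
\begin{equation}\label{eq:ell}
|\pa^\alpha\ell_s(y,\eta)|\leq C_{\alpha\varepsilon}\jap{s}^{-\mu}\jap{(y,\eta)}^2
\quad\text{if }\jap{y+s\eta}\geq\varepsilon\jap{s},\ s\in I_h.
\end{equation}
A given compact subset of $\Omega$ lies in this region for all $s$ once $\varepsilon$ is small. Near
$y+s\eta=0$ there is no decay in $s$, and the first lemma removes that part of the generator.

\begin{lem}\label{lem:gen}
Let $K\subset\Omega$ be compact. Let $\varphi\in C_0^\infty(\R^n)$ and
$\psi\in C_0^\infty(\R^n\setminus0)$ be real, with $\varphi(y)=\psi(\eta)=1$ for $(y,\eta)$ near $K$,
and put $\Theta=\psi(hD_y)\varphi(y)$. For $s\in I_h$ there is a symbol
$\lambda_s=O(\jap{s}^{-\mu})$ in $S(\jap{(y,\eta)}^2)$ such that $\Op(\lambda_s)$ is symmetric on
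$\Sch$,
\[
\lambda_s-\ell_s=O(h\jap{s}^{-\mu})\ \text{ in }C^\infty(K),\qquad
(L_s-\Op(\lambda_s))\Theta=O(h^\infty\jap{s}^{-\mu}).
\]
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ with $\jap{y+s\eta}\geq3\varepsilon\jap{s}$ on $\supp\varphi\times\supp\psi$ for all
$s\geq0$. Let $\omega_s(x)=\omega(\jap{x}/(\varepsilon\jap{s}))$, where $\omega$ is smooth and real,
equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The Weyl symbol of $h^2(H-H_0)$ is
$c=b+\frac{h^2}8\sum\pa_j\pa_ka_{jk}$. Define $\lambda_s$ by
\[
\Op(\lambda_s)=e^{ihsH_0}\bigl((1-\omega_s)c\bigr)^We^{-ihsH_0}.
\]
The symbol $(1-\omega_s)c$ is real, obeys the same bounds \eqref{eq:b} as $b$, and vanishes for
$\jap{x}\leq\varepsilon\jap{s}$. After the substitution $(x,\xi)=(y+s\eta,\eta)$ it therefore satisfies
\eqref{eq:ell} everywhere, and it equals $\ell_s+O(h^2\jap{s}^{-\mu})$ in $C^\infty(K)$. By (P3), this
proves all assertions but the last.

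For the last one we must estimate $(\omega_sc)^We^{-ihsH_0}\Theta$. The first factor is a second order
differential operator whose coefficients are uniformly bounded and supported in
$\{\jap{x}\leq2\varepsilon\jap{s}\}$. The kernel of $e^{-ihsH_0}\Theta$ is
\[
(2\pi h)^{-n}\varphi(y)\int e^{i((x-y)\cdot\eta-s|\eta|^2/2)/h}\psi(\eta)\,d\eta.
\]
For $\jap{x}\leq2\varepsilon\jap{s}$, the $\eta$-gradient of the phase has length
$|x-y-s\eta|\geq\varepsilon\jap{s}$ on the support of the amplitude, and all $\eta$-derivatives of the
phase are $O(\jap{s})$. Integration by parts shows that the kernel and its $x$-derivatives are
$O((h/\jap{s})^\infty)$ there. The relevant set of $(x,y)$ has volume $O(\jap{s}^n)$, so the
Hilbert--Schmidt norm of the product is $O((h/\jap{s})^\infty)$.
\end{proof}

The second lemma moves a single test operator. The variables $(x,\xi)$ are left untouched.

\begin{lem}\label{lem:move}
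Let $s\in I_h$ and $N\geq1$, and let $q$ be admissible. For $0\leq\sigma\leq s$ put
\[
q_\sigma(y,\eta;x,\xi)=q\bigl(\kappa_s\circ\kappa_\sigma^{-1}(y,\eta);x,\xi\bigr).
\]
Then $q_\sigma$ is admissible and $q_\sigma|_{\kappa_\sigma}=q|_{\kappa_s}$. Moreover, there are operators
$Q_\sigma=\Op(q_\sigma)+O(h^\infty)$ and an admissible symbol $r_\sigma$ such that
$U_\sigma^{-1}Q_\sigma U_\sigma$ is $C^1$ in $\sigma$ for the operator norm, and
\begin{equation}\label{eq:move}
\frac{d}{d\sigma}\bigl(U_\sigma^{-1}Q_\sigma U_\sigma\bigr)
=\jap{\sigma}^{-\mu}\,U_\sigma^{-1}\bigl(h\Op(r_\sigma)+O(h^N)\bigr)U_\sigma.
\end{equation}
\end{lem}

\begin{proof}
The identity $q_\sigma|_{\kappa_\sigma}=q|_{\kappa_s}$ holds by definition. By
Lemma~\ref{lem:flow}(i), $q_\sigma=q^\infty+q_\sigma^c$, where $q^c_\sigma$ is bounded in $S(1)$ and
vanishes for $(y,\eta)$ outside a fixed compact set $K\subset\Omega$. Also,
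\begin{equation}\label{eq:transport}
\pa_\sigma q^c_\sigma=-\{\ell_\sigma,q^c_\sigma\}=O(\jap{\sigma}^{-\mu})\quad\text{in }S(1).
\end{equation}
Take $\Theta$ and $\lambda_\sigma$ from Lemma~\ref{lem:gen}, and set
\[
Q_\sigma=\Op(q^\infty)+B_\sigma,\qquad B_\sigma=\Theta\Op(q^c_\sigma)\Theta^*.
\]
By (P2), the symbol of $B_\sigma$ is $q_\sigma^c+O(h^\infty)$ in $S(\jap{(y,\eta)}^{-2})$, and that of
$\pa_\sigma B_\sigma$ is $\pa_\sigma q^c_\sigma+O(h^\infty\jap{\sigma}^{-\mu})$ in $S(1)$.

The operator $\Op(q^\infty)$ commutes with $U_\sigma$, so it contributes nothing to \eqref{eq:move}.
Since $\Theta$ maps $L^2(\R^n)$ continuously into $\Sch(\R^n)$, which $H$ and $e^{-ih\sigma H_0}$
preserve, $U_\sigma^{-1}\Theta$ is $C^1$ in norm with derivative $\frac ihU_\sigma^{-1}L_\sigma\Theta$.
We differentiate $(U_\sigma^{-1}\Theta)\Op(q^c_\sigma)(U_\sigma^{-1}\Theta)^*$ and replace
$L_\sigma\Theta$ by $\Op(\lambda_\sigma)\Theta$. The left side of \eqref{eq:move} becomes
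\[
U_\sigma^{-1}\Bigl(\pa_\sigma B_\sigma+\frac ih[\Op(\lambda_\sigma),B_\sigma]\Bigr)U_\sigma
+O(h^\infty\jap{\sigma}^{-\mu}).
\]
By (P2) and \eqref{eq:transport}, the operator in parentheses has the symbol
\[
\{\lambda_\sigma-\ell_\sigma,q^c_\sigma\}
+\sum_{2\leq|\alpha|\leq N}\frac{(h/i)^{|\alpha|-1}}{\alpha!}
\bigl(\pa_\eta^\alpha\lambda_\sigma\,\pa_y^\alpha q^c_\sigma
-\pa_\eta^\alpha q^c_\sigma\,\pa_y^\alpha\lambda_\sigma\bigr)
\]
up to $O(h^N\jap{\sigma}^{-\mu})$ in $S(1)$. This expression vanishes for $(y,\eta)\notin K$ and is
$O(h\jap{\sigma}^{-\mu})$ in $S(1)$. We call it $h\jap{\sigma}^{-\mu}r_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: $s=0$.} Consider the unitary map $TG(y,x)=h^{-n/2}G((y-x)/h,x)$. By \eqref{eq:u0},
$u_0=h^{-n/2}TF$. For admissible $q$, the operator $T^{-1}\Op(q)T$ is the left quantization, with
parameter $1$ in place of $h$, of
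\[
\tilde q(z,\zeta;x,\xi)=q(x+hz,\zeta;x,h\xi-\zeta).
\]
This symbol is bounded in $S(1)$, and
\[
\tilde q=q(x,\zeta;x,-\zeta)
+h\int_0^1\bigl(z\cdot\pa_yq+\xi\cdot\pa_\xi q\bigr)\,d\tau,
\]
where the derivatives of $q$ are taken at $(x+\tau hz,\zeta;x,\tau h\xi-\zeta)$. If $q$ is
characteristic for $\kappa_0=\mathrm{id}$, it follows that $\tilde q=O(h)$ in $S(\jap{(z,\xi)})$. By (P1),
$T^{-1}\Op(q_1)\cdots\Op(q_M)TF=O(h^N)$ in $\Sch$, which gives the estimate.

\textbf{Step 2: induction on $N$.} For $N=0$ the estimate follows from (P1) and
$\norm{u_s}=O(h^{-n/2})$. Assume it for $N-1$. Apply Lemma~\ref{lem:move} to each $q_j$, and put
\[
v(\sigma)=(U_\sigma^{-1}Q_{1,\sigma}U_\sigma)\cdots(U_\sigma^{-1}Q_{M,\sigma}U_\sigma)u_0,
\qquad0\leq\sigma\leq s.
\]
The norm to be estimated is $\norm{v(s)}+O(h^\infty)$, and $\norm{v(0)}=O(h^{N-n/2})$ by Step~1. By
\eqref{eq:move} and the Leibniz rule,
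\[
\jap{\sigma}^{\mu}\norm{v'(\sigma)}\leq
h\sum_{j=1}^M\norm{\Op(q_{1,\sigma})\cdots\Op(r_{j,\sigma})\cdots\Op(q_{M,\sigma})u_\sigma}+Ch^{N-n/2},
\]
where $r_{j,\sigma}$ stands in the place of $q_{j,\sigma}$. In each product all symbols are admissible, and at
least $N-1$ are characteristic for $\kappa_\sigma$. The induction hypothesis, at time $\sigma$ and with $s$ as
a further parameter, gives $\norm{v'(\sigma)}\leq C\jap{\sigma}^{-\mu}h^{N-n/2}$. Since $\mu>1$,
integration over $[0,s]$ finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

In this section we are in case (A) with $s=t/h$, so that $u_s=\Pi u$ for the kernel $u$ of $W(t)$. By
\eqref{eq:scale} and Lemma~\ref{lem:flow}(ii),
\begin{equation}\label{eq:asym}
w(t)_h=\kappa_s=w_++O(h^{\mu-1})\quad\text{in }C^\infty(K)\text{ for each compact }K\subset\Omega.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
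By \eqref{eq:asym}, $w(t)$ is asymptotically homogeneous. Theorem~\ref{thm:main} with $M=N$ is exactly
\eqref{eq:test} for $\Phi=w(t)$, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For admissible $q$, the difference
\begin{equation}\label{eq:diff}
q|_{\kappa_s}-q|_{w_+}=q^c|_{\kappa_s}-q^c|_{w_+}
\end{equation}
is supported in a fixed compact subset of $\Omega$, by Lemma~\ref{lem:flow}. As $\mu=2$, \eqref{eq:asym}
and the mean value theorem show that it is $O(h)$ with all derivatives. A symbol characteristic for $w_+$
is therefore characteristic for $\kappa_s$. So Theorem~\ref{thm:main} gives \eqref{eq:test} for
$\Phi=w_+$, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{Wave operators}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We are now in case (B). Let $q_1,\dots,q_N$ be admissible and characteristic for $w_+$. For
$s\geq h^{-1/(\mu-1)}$, Lemma~\ref{lem:flow}(ii) gives $\kappa_s=w_++O(h)$ in $C^\infty(K)$ for each
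compact $K\subset\Omega$. By \eqref{eq:diff}, the $q_j$ are characteristic for $\kappa_s$, uniformly for
these $s$. Theorem~\ref{thm:main} yields
\[
\norm{\Op(q_1)\cdots\Op(q_N)u_s}\leq Ch^{N-n/2},\qquad s\geq h^{-1/(\mu-1)}.
\]
Fix $h$ and let $s\to\infty$. Then $u_s=U_su_0$ tends weakly in $L^2$ to $W_+^*u_0=\Pi u$, where $u$ is the
kernel of $W_+^*$. The bound passes to the limit, so $W_+^*$ is an FIO of order $0$ associated to $w_+$
by Lemma~\ref{lem:test}.

The kernel of $W_+$ is $\overline{u(x,y)}$. The involution $u(y,x)\mapsto\overline{u(x,y)}$ preserves the
Besov space, and it conjugates $f(X,D_X)$ into the operator with symbol
$\overline{f(x,-\xi;y,-\eta)}$. It thus exchanges the test symbols for $w_+$ with those for $w_+^{-1}$,
and the theorem follows.
\end{proof}

\appendix

\section{Estimates for the classical flow}

We keep the setting of Section~3, but also allow $h=0$, with $I_0=[0,\infty)$. The bound \eqref{eq:ell}
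remains valid. All the flows are complete, because conservation of energy gives $|\dot x|\leq C\jap{x}$
along each trajectory.

\begin{lem}\label{lem:flow}
The limit $w_+=\lim_{s\to\infty}\kappa^0_s$ is a homogeneous canonical diffeomorphism of $\Omega$. For each
compact $K\subset\Omega$ there are a compact $K'\subset\Omega$ and $h_0>0$ such that the following hold
uniformly for $0\leq h\leq h_0$ and $s,\sigma\in I_h$.
\begin{itemize}
\item[\rm(i)] The map $\kappa^h_\sigma\circ(\kappa^h_s)^{-1}$ sends $K$ into $K'$ and is bounded in
$C^\infty(K)$.
\item[\rm(ii)] $\kappa^h_s=w_++O(h^\nu+\jap{s}^{1-\mu})$ in $C^\infty(K)$, where $\nu=\mu-1$ in case
{\rm(A)} and $\nu=2$ in case {\rm(B)}.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1: the pointwise limit.} This is the usual virial argument. Along an integral curve of $H_k$
in $\Omega$, $k$ is a positive constant, so $|\xi|$ is bounded above and below. Since $|x|\to\infty$, we
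have $\frac{d}{ds}(x\cdot\xi)=2k-x\cdot\pa_xk\to2k$. Hence $|x|\geq cs$ for large $s$, with $c>0$. The
derivative of $(x-s\xi,\xi)$ is then $O(s^{-\mu})$, so the limit $w_+$ exists and takes values in $\Omega$.

\textbf{Step 2: confinement.} Call a curve $I_h\ni\sigma\mapsto\kappa^h_\sigma(\rho)$ an orbit. Let
$E\subset\Omega$ be compact, with a compact neighborhood $E_1\subset\Omega$. By \eqref{eq:ell}, orbits have
speed at most $C\jap{\sigma}^{-\mu}$ in $E_1$. This is integrable, so there is a time $s_E$, independent
of $h$, with the following property:
\begin{itemize}
\item[$(*)$] an orbit which is in $E$ at some time $\geq s_E$ is in $E_1$ at all times $\geq s_E$.
\end{itemize}
On bounded time intervals, $\kappa^h_\sigma$ and its inverse depend continuously on $(h,\sigma,\rho)$, and
for $h=0$ they preserve $\Omega$. Together with $(*)$ for $E=K$, this shows that for small $h$ all orbits
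meeting $K$ start in one compact set $K_0\subset\Omega$.

Given $\rho_0\in K_0$, let $E\subset\Omega$ be a compact neighborhood of $w_+(\rho_0)$. Choose
$s_1\geq s_E$ such that $\kappa^0_{s_1}(\rho_0)$ is interior to $E$. For $(h,\rho)$ near $(0,\rho_0)$ we have
$s_1\in I_h$ and $\kappa^h_{s_1}(\rho)\in E$. These orbits stay in a fixed compact subset of $\Omega$, by
continuity before time $s_1$ and by $(*)$ afterwards. A finite covering of $K_0$ gives $K'$ and $h_0$ such
that every orbit meeting $K$ stays in $K'$.

\textbf{Step 3: derivatives.} Take $\vartheta\in C_0^\infty(\Omega)$ equal to $1$ near $K'$, and let
$Y^h_s=\vartheta H_{\ell_s}$. By Step~2, $\kappa^h_\sigma\circ(\kappa^h_s)^{-1}$ agrees near $K$ with the
flow of $Y^h$ from time $s$ to time $\sigma$. For every $j$,
\[
\int_{I_h}\norm{Y^h_s}_{C^j}\,ds\leq C_j,\qquad
\int_{I_h}\norm{Y^h_s-Y^0_s}_{C^j}\,ds\leq C_jh^\nu.
\]
The first bound comes from \eqref{eq:ell}. The second holds because $h^2V(y+s\eta)$ is, in
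$C^\infty(\supp\vartheta)$, of size $O(h^2\jap{s}^{2-\mu})$ in case (A) and $O(h^2\jap{s}^{-\mu})$ in case (B).
Gronwall's inequality for the variational equations now gives (i). Applied to the difference of the two
flows and its derivatives, it gives $\kappa^h_s-\kappa^0_s=O(h^\nu)$ in $C^\infty(K)$.

Finally let $h=0$. By (i) and \eqref{eq:ell}, both $\pa_s\kappa_s=H_{\ell_s}\circ\kappa_s$ and
$\pa_s\kappa_s^{-1}=-(d\kappa_s^{-1})H_{\ell_s}$ are $O(\jap{s}^{-\mu})$ in $C^\infty(K)$. So $\kappa^0_s$ and
its inverse converge in $C^\infty(K)$ at the rate $\jap{s}^{1-\mu}$, and their limits are mutually inverse
canonical maps of $\Omega$. This proves (ii). The homogeneity of $w_+$ follows from
$M_\tau\circ\kappa^0_{\tau s}\circ M_\tau^{-1}=\kappa^0_s$ for $\tau>0$.
\end{proof}

\end{document}
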